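\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Rules for Kazhdan-Lusztig and Segre-Mather classes]
{Littlewood-Richardson rules for Kazhdan-Lusztig and Segre-Mather
classes on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The fundamental class of a subvariety $Y$ of a complex Grassmannian
$X$ is the first term of several characteristic classes which also
detect the singularities of $Y$. One is the Chern-Mather class, which
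records the conormal variety of $Y$. Another, which lives in
$K$-theory and depends on a parameter $y$, is the motivic Chern class
\cite{BSY} of the intersection cohomology complex of $Y$. Dividing the
latter class of a Schubert variety by that of $X$, we obtain what we
call its {\em Kazhdan-Lusztig class}. These classes form a basis. At
$y=0$ they become the Schubert structure sheaves, and at $y=-1$ they
degenerate to the Segre-Mather classes of the Schubert varieties
\cite{BFL,J,MS}. We prove a positive combinatorial rule for the
product of two Kazhdan-Lusztig classes, valid for all $y$ and
equivariantly for the torus action (Theorem~\ref{klthm}). It gives in
particular a Littlewood-Richardson rule for Segre-Mather classes. It
also shows that the non-equivariant structure constants are, up to
sign, polynomials in $-y$ with nonnegative, symmetric and unimodal
coefficients.

Positive rules at $y=0$ are due to Buch \cite{B} and, equivariantly,
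to Pechenik and Yong \cite{PY}. For general $y$, the closest result is
that of Knutson and Zinn-Justin \cite{KZ}, who extended the puzzles of
\cite{KT} to multiply the motivic Segre classes of Schubert {\em
cells}; see also \cite{G}. At $y=-1$, Sch\"urmann, Simpson and Wang
\cite{SSW} determined the signs of the constants for cells on every
flag variety. One passes from cells to Schubert varieties by means of
Kazhdan-Lusztig polynomials, but this turns the puzzle rule into an
alternating sum. We know of no earlier cancellation-free rule for
Kazhdan-Lusztig classes, or even for non-equivariant Segre-Mather
classes.

Our argument regards a puzzle as a colouring of a planar trivalent
graph, or web, and simplifies the web itself. The moves are
Kuperberg's relations \cite{Ku}, together with boundary moves similar
to the growth rules of Khovanov and Kuperberg \cite{KK}. The point is
that the boundary moves can be chosen so that no sign ever appears,
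and so that they write down the two factors of the product directly in
the Kazhdan-Lusztig basis. Euler's formula shows that these moves
suffice. From geometry, the proof of the rule uses only a recursion
for the classes of cells and the known inverse of the Kazhdan-Lusztig
matrix.

\section{The Littlewood-Richardson rule for Schubert cells}
\label{cellsec}

Let $X=G(k,n)$ be the Grassmannian of $k$-planes in $\C^n$, and let
the diagonal torus $T$ act on the $i$th coordinate by the character
$z_i$. A {\em string} is a sequence of $k$ ones and $n-k$ zeros. A
string $\lambda$ names the fixed point spanned by the coordinate
vectors with $\lambda_i=1$. The orbit of this point under the upper
triangular matrices is the Schubert cell $X^\circ_\lambda$, with
closure $X_\lambda$. Its codimension $|\lambda|$ is the number of
pairs $i<j$ with $\lambda_i>\lambda_j$. The open cell has the string
$\omega=0\cdots01\cdots1$.

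We work in $K_T(X)$ with scalars extended to
$F=\Q(q^{1/2},z_1,\dots,z_n)$, where a class is determined by its
restrictions to the fixed points. Set $y=-q^{-2}$ and
\[
S_\lambda=(-q)^{-|\lambda|}\,
\frac{MC_y(X^\circ_\lambda)}{\sum_p y^p\,[\Omega^p_X]}\,,
\]
where $MC_y$ is the equivariant motivic Chern class. We write
\[
[2]=q+q^{-1},\qquad [3]=q^2+1+q^{-2},\qquad
e(x)=\frac{q(x-1)}{1-q^2x}\,.
\]
Clearing denominators, one checks that $e(x)\,e(q^{-2}x^{-1})=1$ and
\begin{equation}
\label{addeq}
e(xx')\bigl(1-e(x)e(x')\bigr)=e(x)+e(x')+[2]\,e(x)e(x').
\end{equation}

Let $V$ be the $F$-vector space with the strings as basis. The
operator $U_i$ on $V$ kills a string whose letters in positions
$i,i+1$ are equal, and otherwise acts on these two letters by
\[
01\mapsto q\cdot 01+10,\qquad 10\mapsto 01+q^{-1}\cdot 10 .
\]
Put $R_i=1+e(z_{i+1}/z_i)\,U_i$. For each fixed point $\sigma$, form
the vector $S|_\sigma=\sum_\lambda (S_\lambda|_\sigma)\,\lambda\in V$.
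We use the following recursion \cite[\S 2]{KZ}, \cite{MNS}:
\begin{equation}
\label{receq}
S|_\omega=\omega,\qquad S|_{s_i\sigma}=R_i\,s_i(S|_\sigma).
\end{equation}
Here $s_i\sigma$ is $\sigma$ with the letters in positions $i,i+1$
exchanged, while $s_i$ acts on $V$ by exchanging $z_i$ and $z_{i+1}$
in the coefficients. (The parameter $q$ of \cite{KZ} is our $-q$.)
For instance, $S_{10}|_{10}=e(z_2/z_1)$ and $S_{01}-qS_{10}=1$ on the
projective line.

A {\em web} is a directed graph in the closed upper half-plane, up to
isotopy, whose interior vertices are trivalent sources or sinks. It
meets the boundary line in univalent vertices, called {\em ends}.
Loops without vertices are allowed. An end is {\em outward} if its
edge points to the boundary, and {\em inward} otherwise. A {\em
colouring} $\kappa$ gives each edge a colour $1$, $2$ or $3$, with
distinct colours at each interior vertex.

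For $a<b$, the edges of colours $a$ and $b$ form disjoint curves,
which we orient along the edges of colour $a$. A closed curve counts
$1$ if it is counterclockwise and $-1$ otherwise. An open curve counts
$\frac12$ if it runs from right to left and $-\frac12$ otherwise. Let
$\rho$ be the total count over the three pairs $a<b$, as in \cite{R}.
This is the total turning of the curves, measured in full turns, so
the effect of a local change can be computed locally. If there are $m$
ends, of which $m_2$ are outward and of colour $2$, we define
\[
\wt(\kappa)=q^{\,\rho+m_2-m/2}.
\]
Reflecting a web in a vertical line and interchanging the colours $1$
and $3$ preserves weights. We call this the {\em mirror symmetry}.

\begin{fact}[Kuperberg]
\label{kupfact}
Fix the colours of the ends, and evaluate a web by summing the weights
of its colourings. Then a loop bounding a face may be erased at the
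cost of a factor $[3]$, and a face with two sides (a bigon) may be
replaced by a single edge at the cost of a factor $[2]$. A web with a
square face is the sum of the two webs obtained by erasing the square
and joining its four legs in adjacent pairs.
\end{fact}

Indeed, the three colourings of a loop contribute $2,0,-2$ to $\rho$,
and the two colourings of a bigon each add one closed curve, with
opposite orientations. Draw a square with its sources at the northwest
and southeast corners. If two adjacent legs have one colour and the
other two have another, then the square and exactly one resolution
have a unique colouring, with isotopic curves. The only other case in
which either side can be coloured is that all legs have the same
colour $c$. Let $a<b$ be the other colours. The $\{c,x\}$-curves turn
by $h_x=\frac12\sgn(c-x)$ if they join the legs horizontally, and by
$-h_x$ if vertically. So the two colourings of the square contribute
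$\pm(h_a-h_b-1)$, and the two resolutions contribute $\pm(h_a+h_b)$.
These agree for each $c$.

A {\em gap} is the interval between two consecutive ends, or the
interval through infinity from the last end to the first. A face
bounded by one gap and a path of one, two or three edges is an {\em
arc}, a {\em fork} or a {\em bridge}, respectively. To {\em remove}
it, we delete the path with its vertices, and extend the remaining
edge at each deleted interior vertex to the boundary. The two ends of
a fork are both outward or both inward, while an arc or a bridge has
one end of each kind.

\begin{fact}
\label{bdfact}
Let two consecutive ends have colours $a,b$, from left to right.
\begin{enumerate}
\item[(a)] If they form a fork at a source, its removal lowers $\rho$
by $\frac12\sgn(b-a)$. At a sink the sign is opposite.
\item[(b)] If both are outward and $a\ne b$, then joining them to a
new sink, whose third edge gives a new inward end, raises $\rho$ by
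$\frac12\sgn(b-a)$.
\item[(c)] If they form a bridge and $a\neq b$, then the colours at
its two vertices are forced. Its removal exchanges the two ends, with
their colours and directions, and does not change $\rho$.
\end{enumerate}
Moreover, an edge which joins two ends and points to the right
contributes $-1,0,1$ to $\rho$ when its colour is $1,2,3$.
\end{fact}

In (a) and (b), the $\{a,b\}$-curves lose or gain a half turn, and the
other curves are only shortened or extended. In (c), the middle edge
has the third colour and all curves are only shortened. The last
statement is immediate.

We now define the webs of interest. Place sources $v_1,\dots,v_n$ in a
row. From $v_i$ draw an edge down to an end $C_i$, a {\em left strand}
up to an end $A_i$, and a {\em right strand} up to an end $B_i$.
\[
\begin{tikzpicture}[scale=.6,baseline=.5cm]
\foreach \i in {1,2,3}{
\draw (2*\i,0)--(2*\i,-.7) node[below]{$C_\i$};
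\draw (2*\i,0)--({\i+.5},{\i-.5}) node[above left=-2pt]{$A_\i$};
\draw (2*\i,0)--({\i+3.5},{3.5-\i}) node[above right=-2pt]{$B_\i$};
\fill (2*\i,0) circle (3pt);}
\end{tikzpicture}
\hspace{2cm}
H=\;
\begin{tikzpicture}[baseline=.55cm]
\draw (0,0)--(.4,.4)--(.8,0) (.4,.4)--(.4,.9) (0,1.3)--(.4,.9)--(.8,1.3);
\fill (.4,.9) circle (1.8pt);
\filldraw[fill=white] (.4,.4) circle (1.8pt);
\end{tikzpicture}
\]
For $i<j$, the right strand of $v_i$ meets the left strand of $v_j$ in
a crossing $(i,j)$. Given a set $E$ of crossings, replace each
crossing in $E$ by two disjoint upward strands, and every other
crossing by the web $H$, whose lower vertex is a sink and whose upper
vertex is a source. Bend the ends down to the boundary line in the
order
\[
A_n,\dots,A_1,\quad C_1,\dots,C_n,\quad B_n,\dots,B_1 .
\]
This is the web $W(E)$. Put $e_E=\prod_{(i,j)\in E}e(z_j/z_i)$. We
encode the letters $0$ and $1$ by colours as follows:
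\[
\begin{array}{c|ccc}
 & A_i & B_i & C_i\\ \hline
0 & 2 & 3 & 1\\
1 & 1 & 2 & 3
\end{array}
\]
Let $w(\alpha,\beta;\gamma)$ be the sum of $e_E\wt(\kappa)$ over all
$E$ and all colourings $\kappa$ of $W(E)$ in which $A_i,B_i,C_i$
encode $\alpha_i,\beta_i,\gamma_i$. There are $n$ more sources than
sinks, so each colour occurs on $n$ ends. Hence $\alpha$ and $\beta$
have $k$ ones if $\gamma$ does, and we obtain a linear map
\[
\Phi\colon V\to V\otimes V,\qquad
\Phi(\gamma)=\sum_{\alpha,\beta}w(\alpha,\beta;\gamma)\,\alpha\otimes\beta .
\]
Let $s_i(\Phi)$ be the same map with $z_i$ and $z_{i+1}$ exchanged.

\begin{prop}
\label{slideprop}
We have $\Phi(\omega)=\omega\otimes\omega$, and
$\Phi R_i=(R_i\otimes R_i)\,s_i(\Phi)$ for all $i<n$.
\end{prop}
\begin{proof}
Let $\gamma=\omega$, and suppose $k<n$. Then $C_1$ has colour $1$, so
$A_1$ has colour $2$. Removing their fork leaves an inward end of
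colour $3$. If $(1,2)\in E$, this end forms an arc with $A_2$, which
is impossible. So it forms a bridge with $A_2$, which we remove. In
the same way it passes $A_3,\dots,A_n$, and is then joined by an edge
to $B_1$. Thus $B_1$ has colour $3$, and we erase this edge. By
Fact~\ref{bdfact} none of these steps changes the weight, and what
remains is the same problem for $n-1$. If $k=n$ we use the mirror
argument. The first claim follows by induction.

For the second, attach a copy of $H$ to two consecutive outward ends
of colours $a,b$. The new ends have colours $a',b'$ with
$\{a',b'\}=\{a,b\}$ and $a\neq b$, and the weight is multiplied by
$q^{(\sgn(b-a)+\sgn(b'-a'))/2}$. In each of the groups $A$, $B$, $C$,
the letters $01$ in positions $i,i+1$ give colours that increase from
left to right. So attaching $H$ in these positions acts by the
symmetric matrix $U_i$. Write $R(x)=1+e(x)H$, where $1$ denotes two
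parallel strands, and let $x=z_{i+1}/z_i$. We must show that attaching
$R(x)$ to $C_i,C_{i+1}$ in $\sum_E e_EW(E)$ is equivalent to
exchanging $z_i$ with $z_{i+1}$ and then attaching $R(x)$ both to
$A_i,A_{i+1}$ and to $B_i,B_{i+1}$.

On three parallel strands, Fact~\ref{kupfact} gives $H_1^2=[2]H_1$,
$H_2^2=[2]H_2$ and $H_1H_2H_1-H_1=H_2H_1H_2-H_2$. Together with
(\ref{addeq}), these imply the Yang-Baxter equation
\[
R_{(1)}(x)R_{(2)}(xx')R_{(1)}(x')=R_{(2)}(x')R_{(1)}(xx')R_{(2)}(x),
\]
where $R_{(j)}(x)=1+e(x)H_j$. In the sum over $E$, the crossing
$(h,j)$ carries
\[
H+e(z_j/z_h)=e(z_j/z_h)\,R\bigl(z_h/(q^2z_j)\bigr).
\]
The product of the scalar factors over all $(h,j)\neq(i,i+1)$ is
symmetric in $z_i,z_{i+1}$. We may therefore slide the copy of $R(x)$
at $A_i,A_{i+1}$ down through the right strands of
$v_1,\dots,v_{i-1}$, and the copy at $B_i,B_{i+1}$ down through the
left strands of $v_n,\dots,v_{i+2}$. This restores $z_i$ and $z_{i+1}$
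at every crossing except $(i,i+1)$, and reduces us to the case $n=2$.

Number the ends $A_1,A_2,B_1,B_2,C_2,C_1$ cyclically from $1$ to $6$,
and now let $H_j$ attach $H$ to the ends $j,j+1$. Let $Y_j=Y_{j+3}$
consist of two sources, one of which carries the ends $j,j+1,j+2$. Let
$Q_j=Q_{j+2}$ consist of a sink joined to three sources, each carrying
two consecutive ends, one pair being $j,j+1$. Then
\[
H_jY_j=H_{j+1}Y_j=[2]Y_j,\qquad H_{j+2}Y_j=Q_j,\qquad
H_jQ_{j+1}=Y_{j-1}+Y_j .
\]
With $a=e(x)$, $\bar a=e(1/x)$ and $Z=Q_0+a(Y_0+Y_1+Y_2)+a^2Q_1$, the
two sides of the required identity are
\begin{align*}
(1+aH_5)(H_2+a)Y_0&=Z,\\
(1+aH_1)(1+aH_3)(H_2+\bar a)Y_0&=Z+(1+[2]a)(a+\bar a+[2]a\bar a)Y_0 .
\end{align*}
The last term vanishes by (\ref{addeq}) with $xx'=1$.
\end{proof}

The next theorem is the Grassmannian rule of Knutson and Zinn-Justin
\cite{KZ}, in the web form that we need. The method of proof is also
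theirs.

\begin{thm}
\label{cellthm}
We have $S_\alpha\cdot S_\beta=\sum_\gamma w(\alpha,\beta;\gamma)\,S_\gamma$.
\end{thm}
\begin{proof}
After restriction to the fixed points, the claim reads
\begin{equation}
\label{groupeq}
\Phi(S|_\sigma)=S|_\sigma\otimes S|_\sigma\quad\text{for all }\sigma .
\end{equation}
This holds for $\sigma=\omega$ by Proposition~\ref{slideprop}. If it
holds for $\sigma$, then (\ref{receq}) and the same proposition give
\[
\Phi(S|_{s_i\sigma})=(R_i\otimes R_i)\,s_i\bigl(\Phi(S|_\sigma)\bigr)
=S|_{s_i\sigma}\otimes S|_{s_i\sigma}.\qedhere
\]
\end{proof}

\section{The Littlewood-Richardson rule for Kazhdan-Lusztig classes}

Let $P_{\alpha\lambda}(t)$ be the Kazhdan-Lusztig polynomial, that is,
the Poincar\'e polynomial of the local intersection cohomology of
$X_\lambda$ at the point $\alpha$, with $t$ in degree two. It is zero
if $\alpha\notin X_\lambda$. The motivic Chern class of the
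intersection cohomology complex of $X_\lambda$ is
$\sum_\alpha P_{\alpha\lambda}(-y)\,MC_y(X^\circ_\alpha)$. The
Kazhdan-Lusztig class of the introduction is therefore
$J_\lambda=(-q)^{|\lambda|}I_\lambda$, where
\[
I_\lambda=\sum_\alpha(-q)^{|\alpha|-|\lambda|}P_{\alpha\lambda}(q^{-2})\,S_\alpha .
\]

Match the letters of a string $\lambda$ as parentheses, with $1$
opening and $0$ closing. The matched pairs are the {\em links} of
$\lambda$. The other letters, called {\em rays}, form a word
$0\cdots01\cdots1$. If $\alpha$ is obtained from $\lambda$ by
exchanging the two letters in each of $f$ links, set
$d_{\lambda\alpha}=q^f$, and otherwise set $d_{\lambda\alpha}=0$. The
inverse of the Kazhdan-Lusztig matrix is given by
\begin{equation}
\label{inveq}
S_\alpha=\sum_\lambda d_{\lambda\alpha}\,I_\lambda ;
\end{equation}
see \cite{LS} and, for this formulation, \cite[\S5]{BS} or \cite{SZ}.
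The vectors $L_\lambda=\sum_\alpha d_{\lambda\alpha}\,\alpha$ form a
basis of $V$, by triangularity.

A {\em marked web} is a web whose ends are divided, from left to
right, into three possibly empty groups $A$, $C$, $B$, with the
following allowed colours.
\begin{itemize}
\item In $A$, an outward end may be $1$ or $2$, and an inward end is $3$.
\item In $B$, an outward end may be $2$ or $3$, and an inward end is $1$.
\item In $C$, each outward end has a prescribed colour $1$ or $3$, and
an inward end is $2$. Every $1$ lies to the left of every $3$.
\end{itemize}
The outward ends in $A$ and $B$ are called {\em free}. A colouring is
{\em admissible} if it uses allowed colours on the ends.

For a string $\nu$, we build a marked web $W(E,\nu)$ from $W(E)$. Take
the links $(i,j)$ of $\nu$ one at a time, inner before outer. The ends
$C_i$ and $C_j$ are separated only by inward ends created earlier.
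Move $C_i$ past these by attaching bridges, which is the inverse of
removing them. Then join $C_i$ and $C_j$ to a new sink, creating a new
inward end. Finally, prescribe on each ray of $\nu$ the colour that
encodes its letter.

We simplify marked webs by the following {\em moves}. A free end keeps
its name $A_i$ or $B_i$ until it is linked or given a colour.

\smallskip\noindent
{\em Interior moves.} Erase a loop bounding a face, replace a bigon by
an edge, or replace a square by one of its two resolutions.

\smallskip\noindent
{\em Side moves.} These apply at a finite gap between two ends of the
same group. Remove a bridge, exchanging the two ends. Remove a fork
with two free ends, and {\em link} these ends. Remove a fork with ends
$1,3$ in $C$. At any other fork, and at any arc, discard the web. New
ends stay in the same group.

\smallskip\noindent
{\em Corner moves.} At a finite gap between $A$ and $C$, act according
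to the table below. At a finite gap between $C$ and $B$, use its
mirror image.
\[
\begin{array}{c|c|l}
\text{face}&\text{ends in }A,\,C&\text{move}\\ \hline
\text{fork}&\text{free},\ 1&\text{remove; the free end gets colour 2; the new end joins }A\\
\text{fork}&3,\ 2&\text{remove; the new end joins $C$, with colour }1\\
\text{arc}&\text{free},\ 2&\text{remove; the free end gets colour }2\\
\text{arc}&3,\ 3&\text{remove}\\
\text{arc}&3,\ 1&\text{discard the web}
\end{array}
\]

\noindent
{\em Apex move.} Suppose that the first end is in $A$, the last end is
in $B$, and they form an arc at the gap through infinity. Exactly one
of them is free. Give it the colour of the other, and remove the arc.

\smallskip
Unless it discards the web, each move produces a marked web with fewer
vertices and edges in total. We shall see that some move applies to
every nonempty marked web. Fix any rule for choosing the place of the
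next move, so that the only remaining choices are the resolutions of
squares. A {\em reduction} of $W(E,\nu)$ is a sequence of moves which
follows this rule and ends with the empty web. Its {\em value} is
$[2]^b[3]^l$, where $b$ bigons and $l$ loops were removed. Its {\em
outcome} is the following pair of words $(\lambda,\mu)$. If $A_i$ and
$A_j$ were linked, with $i<j$, then $\lambda_i=1$ and $\lambda_j=0$.
If $A_i$ was given a colour, then $\lambda_i$ is the letter that this
colour encodes. The word $\mu$ is read from the ends $B_i$ in the same
way. Define
\[
c(\lambda,\mu;\nu)=\sum_E e_E\sum[2]^b[3]^l,
\]
where the inner sum is over the reductions of $W(E,\nu)$ with outcome
$(\lambda,\mu)$.

\begin{thm}
\label{klthm}
For all strings $\lambda$ and $\mu$, we have
$I_\lambda\cdot I_\mu=\sum_\nu c(\lambda,\mu;\nu)\,I_\nu$.
\end{thm}

In particular, $c(\lambda,\mu;\nu)$ does not depend on the rule
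chosen. There is no cancellation in it, since all terms are positive
when $0<q<1$ and $1<z_j/z_i<q^{-2}$ for $i<j$. The theorem is a
consequence of the following statement.

\begin{prop}
\label{redprop}
For every string $\nu$, we have
$\Phi(L_\nu)=\sum_{\lambda,\mu}c(\lambda,\mu;\nu)\,L_\lambda\otimes L_\mu$.
\end{prop}

Indeed, (\ref{inveq}) says that
$S|_\sigma=\sum_\nu(I_\nu|_\sigma)\,L_\nu$. Substituting this into
(\ref{groupeq}) and comparing coefficients of $L_\lambda\otimes L_\mu$
gives Theorem~\ref{klthm} at every fixed point $\sigma$. Two lemmas
are needed for the proposition.

\begin{lemma}
\label{movelemma}
A discarded web has no admissible colouring. If a side, corner or apex
move takes $W$ to $W'$ without linking two ends, then it induces a
weight-preserving bijection of admissible colourings, and a free end
which is given a colour has that colour in all of them. If the move
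links two ends, then each admissible colouring of $W'$ has exactly two
extensions to $W$. The weight is unchanged when the colours of the
linked ends decrease from left to right, and is multiplied by $q$ when
they increase.
\end{lemma}
\begin{proof}
Within one group, outward and inward ends have no allowed colour in
common. A discarded web therefore has either an arc whose ends cannot
have equal colours, or a fork whose ends must have equal colours. For
the same reason, Fact~\ref{bdfact}(c) applies to the bridges in side
moves, and these change neither $\rho$, $m_2$ nor $m$.

In the other moves, the colours on the deleted edges are forced,
except that linked ends may take their two colours in either order.
Any new end has exactly the colour allowed for it in $W'$. Up to
mirror symmetry, Fact~\ref{bdfact} shows that $\rho$, $m_2$ and $m/2$
decrease by the following amounts.
\[
\begin{array}{l|rcc}
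&\rho&m_2&m/2\\ \hline
\text{source with ends }2,1\text{ (link or corner)}&-1/2&1&1/2\\
\text{source with ends }1,2\text{ (link)}&1/2&1&1/2\\
\text{source with ends }1,3&1/2&0&1/2\\
\text{sink with ends }3,2&1/2&0&1/2\\
\text{arc of colour }2&0&1&1\\
\text{arc of colour $3$ pointing right (corner or apex)}&1&0&1
\end{array}
\]
The exponent $\rho+m_2-m/2$ drops by $1$ in the second row, and is
unchanged in the others.
\end{proof}

\begin{lemma}
\label{eulerlemma}
Some move applies to every nonempty marked web.
\end{lemma}
\begin{proof}
Suppose that no move applies to $W$. If $W$ has a component without
ends, choose one that encloses no other component. It is a loop, or
else Euler's formula shows that one of its bounded faces has fewer
than six sides. The graph is bipartite, so this face is a bigon or a
square. Either case gives a move. Hence all components have ends, and
$W$ together with the boundary circle (the line closed up at infinity)
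is a connected trivalent graph.

Give a face of $W$ with $r$ sides on the web and $g$ gaps the {\em
curvature} $6-r-2g$. By Euler's formula, the sum of $6-r-g$ over the
faces of $W$ is $6+m$. There are $m$ gaps, so the total curvature is
$6$. A face with $g=0$ has $r\geq6$, since there is no interior move,
and a face with $g\geq2$ has $r\geq g$. Neither has positive
curvature. The only faces of positive curvature are thus arcs, forks
and bridges, of curvature $3$, $2$ and $1$. Since there is no side
move, they can occur only at the gap through infinity and at the gaps
between different groups.

If only one group is nonempty, there is one such gap, and the total
curvature is at most $3$, a contradiction. If exactly two groups are
nonempty, there are two such gaps, and both must be arcs. Then the
apex move applies if $C$ is empty, and a corner move applies
otherwise, because the table lists every possible arc.

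If all three groups are nonempty, an arc at any of the three gaps
would give a move. So all three gaps are forks. The only fork between
$A$ and $C$ missing from the table has a free end and an end of colour
$3$. Hence the first end of $C$ has colour $3$, and by mirror symmetry
the last end of $C$ has colour $1$. This is impossible, because in $C$
every $1$ lies to the left of every $3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{redprop}]
Let $\langle W(E,\nu)\rangle$ be the sum of
$\wt(\kappa)\,\alpha\otimes\beta$ over the admissible colourings
$\kappa$, where $\alpha$ and $\beta$ are the words encoded on the free
ends. We compute this sum in two ways.

First undo the construction of $W(E,\nu)$, last step first. A sink
with an inward end of colour $2$ forces the colours $3,1$ or $1,3$ on
the two ends of its link. By Fact~\ref{bdfact}(b) it multiplies the
weight by $1$ or $q$, respectively, and by Fact~\ref{bdfact}(c) the
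attached bridges change nothing. Therefore
\[
\sum_E e_E\,\langle W(E,\nu)\rangle
=\sum_\gamma d_{\nu\gamma}\,\Phi(\gamma)=\Phi(L_\nu).
\]

Next apply moves. By Lemma~\ref{eulerlemma}, every branch ends in a
discarded web or in the empty web, whose only colouring has weight
$1$. By Fact~\ref{kupfact} and Lemma~\ref{movelemma},
$\langle W(E,\nu)\rangle$ is a sum over the reductions. Each
contributes its value times a tensor with one factor for each coloured
free end, namely its letter, and one factor $10+q\cdot01$ for each
link.

It remains to identify this tensor. The moves preserve the order of
the surviving free ends, and a link joins two consecutive survivors.
Among the ends $A_i$, a corner move can colour only the survivor of
smallest index, and gives it the letter $0$. The apex move can colour
only the survivor of largest index, and gives it the letter $1$. Among
the ends $B_i$ the two moves exchange roles, with the same result: the
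smallest survivor can receive only $0$, and the largest only $1$.
Hence, in each group, the links do not cross, no coloured end lies
inside a link, and the coloured ends spell $0\cdots01\cdots1$. These
are precisely the links and rays of the outcome $(\lambda,\mu)$. So
the tensor is $L_\lambda\otimes L_\mu$, as required.
\end{proof}

We now forget the torus action. Write $s_{Ma}(X_\lambda)$ for the
Chern-Mather class of $X_\lambda$ divided by $c(TX)$.

\begin{cor}
Let $d=|\nu|-|\lambda|-|\mu|$, and let $c_0(q)$ be the sum of the
values of the reductions of $W(\emptyset,\nu)$ with outcome
$(\lambda,\mu)$.
\begin{enumerate}
\item[(a)] The coefficient of $J_\nu$ in the non-equivariant product
$J_\lambda\cdot J_\mu$ is $(-q)^{-d}c_0(q)$. This is $(-1)^d$ times a
polynomial in $-y$ whose coefficients are nonnegative, symmetric about
degree $d/2$, and unimodal.
\item[(b)] The coefficient of $s_{Ma}(X_\nu)$ in
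$s_{Ma}(X_\lambda)\cdot s_{Ma}(X_\mu)$ is $(-1)^d\sum 2^b3^l$, summed
over the same reductions.
\end{enumerate}
\end{cor}
\begin{proof}
Apart from monomials, Theorem~\ref{klthm} involves only the
denominators $1-q^2z_j/z_i$, so we may set all $z_i=1$. As $e(1)=0$,
only $E=\emptyset$ survives. The classes $J_\lambda$ are triangular
with respect to the Schubert structure sheaves, with powers of $1+y$
on the diagonal, so their structure constants lie in
$\Q[y,(1+y)^{-1}]$. Being Laurent polynomials in $q$, they are
polynomials in $y$. Since $[2]$ and $[3]$ are characters of $SL_2$, so
is $c_0(q)$, and (a) follows.

Apply the Chern character, and multiply the component of codimension
$j$ by $(1+y)^j$. This is a ring homomorphism. At $y=-1$ it takes
$(-q)^{|\alpha|}S_\alpha$ to $c_{SM}(X^\circ_\alpha)/c(TX)$, where
$c_{SM}$ is the Chern-Schwartz-MacPherson class \cite{BSY}. The
Chern-Mather class of $X_\lambda$ equals
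$\sum_\alpha P_{\alpha\lambda}(1)\,c_{SM}(X_\alpha^\circ)$, because
its intersection cohomology complex has an irreducible characteristic
cycle \cite{BFL}; see \cite{J,MS}. So $J_\lambda$ goes to
$s_{Ma}(X_\lambda)$, and (b) is the case $q=1$ of (a).
\end{proof}

\begin{example}
Let $n=3$, $\nu=100$ and $E=\emptyset$. The sink attached to $C_1$ and
$C_2$ creates a square. One resolution leads to the outcome
$(100,001)$. The other creates a second square, whose resolutions lead
to $(010,010)$ and $(001,100)$. All three values are $1$, as they
should be for the projective plane.

Higher terms appear on $G(2,4)$, where two general Schubert divisors
meet in a smooth quadric surface. Comparing the $\chi_y$-genera of
this surface and of its hyperplane section with those of planes, lines
and points, we find
\[
J_{0101}^2=J_{0110}+J_{1001}-(1-y)\,J_{1010}-2y\,J_{1100}.
\]
Thus the outcome $(0101,0101)$ arises from one reduction of value
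$[2]$ when $\nu=1010$, and from two reductions of value $1$ when
$\nu=1100$.
\end{example}

\begin{remark}
At $y=0$ the class $J_\lambda$ is the structure sheaf of $X_\lambda$
\cite{AMSS}. By part (a) of the corollary, every reduction of
$W(\emptyset,\nu)$ has $b+2l\leq d$, and those with equality count the
$K$-theoretic Littlewood-Richardson coefficient of \cite{B}, up to the
sign $(-1)^d$. For $d=0$ they count the classical coefficient. Note
also that $W(E,\nu)$ has $O(n^2)$ vertices and edges, so each term of
the rule is certified by $O(n^2)$ moves.
\end{remark}

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and
C. Su, {\em From motivic Chern classes of Schubert cells to their
Hirzebruch and CSM classes}, Contemp. Math. {\bf 804} (2024).

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, {\em
Hirzebruch classes and motivic Chern classes for singular spaces},
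J. Topol. Anal. {\bf 2} (2010), 1--55.

\bibitem[BFL]{BFL} P. Bressler, M. Finkelberg and V. Lunts, {\em
Vanishing cycles on Grassmannians}, Duke Math. J. {\bf 61} (1990),
763--777.

\bibitem[BS]{BS} J. Brundan and C. Stroppel, {\em Highest weight
categories arising from Khovanov's diagram algebra II: Koszulity},
Transform. Groups {\bf 15} (2010), 1--45.

\bibitem[B]{B} A. S. Buch, {\em A Littlewood-Richardson rule for the
$K$-theory of Grassmannians}, Acta Math. {\bf 189} (2002), 37--78.

\bibitem[G]{G} R. Gandhi, {\em Motivic Segre classes of Schubert cells
and the connective formal group law}, arXiv:2605.26556.

\bibitem[J]{J} B. F. Jones, {\em Singular Chern classes of Schubert
varieties via small resolution}, Int. Math. Res. Not. (2010).

\bibitem[KK]{KK} M. Khovanov and G. Kuperberg, {\em Web bases for
$\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. {\bf 188}
(1999), 129--153.

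\bibitem[KT]{KT} A. Knutson and T. Tao, {\em Puzzles and (equivariant)
cohomology of Grassmannians}, Duke Math. J. {\bf 119} (2003),
221--260.

\bibitem[KZ]{KZ} A. Knutson and P. Zinn-Justin, {\em Schubert puzzles
and integrability II: multiplying motivic Segre classes},
arXiv:2102.00563.

\bibitem[Ku]{Ku} G. Kuperberg, {\em Spiders for rank $2$ Lie
algebras}, Comm. Math. Phys. {\bf 180} (1996), 109--151.

\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger, {\em
Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes},
Ast\'erisque {\bf 87--88} (1981), 249--266.

\bibitem[MNS]{MNS} L. C. Mihalcea, H. Naruse and C. Su, {\em Left
Demazure-Lusztig operators on equivariant (quantum) cohomology and
$K$-theory}, Int. Math. Res. Not. (2022).

\bibitem[MS]{MS} L. C. Mihalcea and R. Singh, {\em Mather classes and
conormal spaces of Schubert varieties in cominuscule spaces},
arXiv:2006.04842.

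\bibitem[PY]{PY} O. Pechenik and A. Yong, {\em Equivariant $K$-theory
of Grassmannians}, Forum Math. Pi {\bf 5} (2017), e3.

\bibitem[R]{R} L.-H. Robert, {\em A new way to evaluate MOY graphs},
preprint (2015).

\bibitem[SSW]{SSW} J. Sch\"urmann, C. Simpson and B. Wang, {\em A new
generic vanishing theorem on homogeneous varieties and the positivity
conjecture for triple intersections of Schubert cells}, Compos.
Math. {\bf 161} (2025).

\bibitem[SZ]{SZ} K. Shigechi and P. Zinn-Justin, {\em Path
representation of maximal parabolic Kazhdan-Lusztig polynomials},
J. Pure Appl. Algebra {\bf 216} (2012), 2533--2548.

\end{thebibliography}

\end{document}
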